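# Boltzmann Law of Equilibrium Heavy Particle Density beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The equilibrium density of stable heavy particles that pair-annihilate into a bath of light scalars is studied without expansion in any coupling. The model is that of Matsumoto and Yoshimura, regularized on a lattice. The density $n$ is defined through the parity that makes the particle stable. We prove that $n$ is bounded by an ideal gas density at every temperature, which excludes a power law. We then prove that $-T\ln n$ tends to the exact vacuum mass $M$ of the heavy particle, with the limits of low temperature and large volume taken in any order. This holds for arbitrary strengths of the annihilation coupling and the bath self-coupling, at every point of the massive phase of the bath where $M$ is continuous. At the end point of that phase, where the bath may be massless, $n$ is bounded by the Boltzmann factor of the infrared-regulated mass. That exponent is sharp unless $M$ jumps there.

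---

Relic abundance calculations [1] follow the equilibrium density of a particle of mass $M$ down to $T\ll M$, and assume that it falls as $e^{-M/T}$. Matsumoto and Yoshimura [2] questioned this assumption. For a heavy field $\varphi$ coupled to a light field $\chi$ by $\lambda\varphi^2\chi^2/4$, they found a term $\lambda^2T^6/(69120M^2)$ in the thermal average of the free $\varphi$ Hamiltonian density. Read as $M$ times a number density, it overtakes the Boltzmann term near $T=M/30$.

This reading was soon disputed. Singh and Srednicki [3] attributed such terms to virtual particles. Srednicki [4] made $\varphi$ complex, showed that its charge fluctuation is Boltzmann suppressed through three loops, and argued from the spectrum that this persists to all orders. He left open the definition of a density for the real field. Braaten and Jia [5] derived the power terms from the effective theory of $\chi$ and removed the $\lambda^2T^6$ term by a field redefinition. Bucci and Pietroni [6] defined a density from the thermal part of the propagator and found it suppressed order by order.

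These arguments do not give a nonperturbative bound in infinite volume. A thermal state has extensive energy, so a gap in the charged sector does not by itself fix the exponent. Consider the Ising ring $H=(\Delta/4)\sum\sigma_i\sigma_{i+1}$ of even length, with $\Delta>0$ and $Q=\frac12\sum\sigma_i$. Every charged state lies at least $\Delta$ above the ground state. Yet in the infinite chain $\langle Q^2\rangle$ per site is $\frac14e^{-\Delta/2T}$.

In the present work we determine the exponent in the annihilation model at finite coupling and uniformly in the volume, for both the real and the complex field. The main step is to compare the energy of a heavy worldline in the thermal bath with its energy in the vacuum.

We use lattice units and a periodic lattice of size $\beta\times L^3$, with $\beta=1/T$ and $\beta,L\ge3$. The action is
$$
S=\frac12\sum_{\langle xy\rangle}\big[(\varphi_x-\varphi_y)^2+(\chi_x-\chi_y)^2\big]+\sum_x\Big[\frac{M_0^2}{2}\varphi_x^2+\frac r2\chi_x^2+\frac\lambda4\varphi_x^2\chi_x^2+\frac{\lambda_\chi}{4!}\chi_x^4+\frac{\lambda_\varphi}{4!}\varphi_x^4\Big].\tag{1}
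$$
Here $M_0,\lambda,\lambda_\chi$ are arbitrary positive numbers, and the bare light mass squared $r$ may be negative. As in the calculations of [2,4,5], we take $\lambda_\varphi=0$ unless stated otherwise.

Let $e^{-H}$ be the transfer operator and $P$ the symmetry $\varphi\to-\varphi$. We define
$$
n=-\frac1{2L^3}\ln\frac{{\rm tr}\,Pe^{-\beta H}}{{\rm tr}\,e^{-\beta H}} .\tag{2}
$$
The numerator is the partition function with $\varphi$ antiperiodic in time (see, for instance, [7]). A Poisson number of particles with mean $nL^3$ has average parity $e^{-2nL^3}$, so (2) is the density of a dilute gas. It involves no composite operator and is unchanged by field redefinitions. For a free field of mass $m$ it equals
$$
n_0(m^2)=\frac1{L^3}\sum_{\vec p}{\rm artanh}\,e^{-\beta E_p},\qquad 4\sinh^2\frac{E_p}2=m^2+4\sum_{i=1}^3\sin^2\frac{p_i}2 ,
$$
which is the usual Boltzmann density at low temperature.

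**Theorem 1.** *For all $\beta$, $L$ and $r$,*
$$
n_0\big(M_0^2+\tfrac\lambda2\langle\chi^2\rangle_P\big)\le n\le n_0(M_0^2),\tag{3}
$$
*where $\langle\cdot\rangle_P$ is the average with antiperiodic $\varphi$. The upper bound also holds for every $\lambda_\varphi>0$.*

This excludes a power law. But $M_0^2$ differs from the physical mass squared by a quadratically divergent amount, so (3) does not give the physical exponent.

To state the sharp result we need two definitions. The vacuum is obtained on $\mathbb Z^4$ by setting $\chi=0$ outside a box and letting the box grow. With $G(x)=\langle\varphi_0\varphi_x\rangle$ in this state, the physical mass is
$$
M(r)=-\lim_{t\to\infty}t^{-1}\ln G(t,\vec0).\tag{4}
$$
We show below that these limits exist and that $M(r)$ is nonincreasing.

Next, let $B_k=\{|x|_\infty\le k\}$. Let $\theta_k(r)$ be the average of ${\rm sgn}\,\chi_0$ in $B_k$, with $\varphi=0$ and $\chi=\sqrt{\ln k}$ outside. This is the usual plus boundary condition for unbounded fields [8]. We call the bath *massive* if $\theta_k$ decays faster than every power of $k$, and write $r_c$ for the infimum of such $r$. When the transition at $r_c$ is continuous, $r=r_c$ is the massless bath of [2].

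**Theorem 2.** *Let $r\ge r_c$ and $\varepsilon>0$. There is $L_0$ such that, for all $\beta,L\ge L_0$,*
$$
e^{-(M(r-0)+\varepsilon)/T}\le n\le e^{-(M(r+0)-\varepsilon)/T}.\tag{5}
$$
*In the model with two components $\varphi_1,\varphi_2$, the fluctuation $\langle Q^2\rangle/L^3$ of the $U(1)$ charge obeys the same bounds, with $M$ and $r_c$ of that model.*

Thus $-T\ln n\to M(r)$ wherever $M$ is continuous, which excludes at most countably many $r$. The quantity $M(r_c+0)$ is the heavy mass defined with the light mass as an infrared regulator.

At fixed $L$, $-T\ln n$ tends as $T\to0$ to the excitation energy of the lightest $P$-odd state. So (5) also shows that these finite-volume gaps converge to $M(r)$ at its points of continuity.

We begin the proofs with Symanzik's random walk representation [9]. Put $v_x=\chi_x^2$ and
$$
q(v)=\frac1{8+M_0^2+\lambda v/2},\qquad \kappa=8q(0)<1,\qquad f(v)=\ln\frac{q(0)}{q(v)} .
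$$
A nearest-neighbour walk $\omega$ with $|\omega|$ steps has weight $z(\omega)=\prod_{i<|\omega|}q(v_{\omega_i})$. The weights multiply under concatenation. The walks of $j$ steps from a given point have total weight at most $\kappa^j$. For $D_v=-\nabla^2+M_0^2+\lambda v/2$, expansion in the hopping term gives
$$
G_v(x,y)\equiv D_v^{-1}(x,y)=\sum_{\omega:x\to y}z(\omega)\,q(v_y),
$$
$$
-\tfrac12\ln\det D_v=\tfrac12\sum_x\ln q(v_x)+J(v),\qquad J=\frac12\sum_{\rm loops}\frac{z(\omega)}{|\omega|}.
$$
Loops are rooted and have positive length.

Antiperiodicity multiplies a loop by $(-1)^\nu$, where $\nu$ is its winding number around the time direction. Let $N$ be the part of $J$ with odd $\nu$, and let $\mu$ be the thermal distribution of $v$. Then
$$
n=-\frac1{2L^3}\ln\mu(e^{-2N})=\frac1{2L^3}\int_0^2ds\,\frac{\mu(Ne^{-sN})}{\mu(e^{-sN})} .
$$
The integrand is positive and decreases in $s$. Writing $\mu'\propto e^{-N}\mu$ for the measure with only even loops, we obtain
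$$
\max\big\{\langle N\rangle_P,\ \tfrac12\mu'(N)\big\}\le nL^3\le\mu(N).\tag{6}
$$

For constant $v$, $N$ equals $L^3n_0(M_0^2+\lambda v/2)$. The upper bound in (3) follows from $q(v)\le q(0)$. Since $\ln q$ is convex, Jensen's inequality gives $\langle z(\omega)\rangle_P\ge q(\langle v\rangle_P)^{|\omega|}$, and hence the lower bound.

To go further we sum over the signs of $\chi$. All the measures that we need have the form
$$
\mu(dv)\propto\exp\Big[I(v)+J(v)-\sum_x\big(\tfrac r2v_x+t_xf(v_x)\big)\Big]\prod_x\pi(dv_x),\tag{7}
$$
where
$$
e^{I(v)}={\rm average\ over\ }\sigma_x=\pm1{\rm\ of\ }\exp\sum_{\langle xy\rangle}\sqrt{v_xv_y}\,\sigma_x\sigma_y,\qquad \pi(dv)=\sqrt{q(v)/v}\;e^{-4v-\lambda_\chi v^2/24}dv .
$$
The numbers $t_x\ge0$ are arbitrary and will represent worldlines. The domain is either a torus, on which $J$ may be restricted to even loops, or a finite box $\Lambda\subset\mathbb Z^4$ with $v=0$ outside. In the second case loops run over all of $\mathbb Z^4$ and $J(0)$ is subtracted. Below, $C$ and $c$ are positive constants independent of the domain and of $t$.

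Call a function *supermodular* if its mixed second derivatives are nonnegative. The FKG inequality [10] states that increasing observables are positively correlated in a measure whose log-density, relative to a product measure, is supermodular. Multiplying such a measure by an increasing function therefore raises the average of every increasing observable. Multiplying by a decreasing function lowers it. The hypothesis survives single-site factors and conditioning on some of the $v_x$.

Griffiths' inequalities [11] state that ferromagnetic Ising correlations are nonnegative and increase with the couplings. They imply that $I$ is supermodular. Each $z(\omega)$ is decreasing and supermodular. Hence FKG applies to (7). We also have
$$
0\le\partial_xI\le\tfrac12\Big(\sum_{y\sim x}\sqrt{v_y}\Big)^2,\qquad 0\le-\partial_xJ\le\frac\lambda{4M_0^2},\tag{8}
$$
where $\partial_x=\partial/\partial v_x$. The first bound follows from $\langle\sigma_x\sigma_y\rangle\le\tanh\big(\sqrt{v_x}\sum_{w\sim x}\sqrt{v_w}\big)$, and the second from $G_v(x,x)\le M_0^{-2}$.

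We can now finish Theorem 1 for $\lambda_\varphi>0$. The ratio in (2) is the average of a ratio of antiperiodic to periodic Ising partition functions with couplings $|\varphi_x\varphi_y|$. In the random-cluster representation [12], this Ising ratio is the probability that no open cycle has odd winding. It therefore decreases with $|\varphi|$. At fixed $\chi$, the distribution of $|\varphi|$ is the free one times a decreasing function, and the free one obeys FKG. So the ratio in (2) is at least its free value, as claimed.

Large fields are rare in (7), uniformly in the domain and in $t$. Put $y^{j+1}=\max_x\mu(v_x^{j+1})$. At the maximizing site, integrate $\chi_x^{2j-1}$ by parts. The contributions of $q$, $J$ and $t$ have a favourable sign, and Hölder's inequality gives
$$
\tfrac16\lambda_\chi y^{j+1}\le(2j-1)y^{j-1}+(16+|r|)y^j .
$$
Thus $y\le C\sqrt j$, and consequently
$$
\mu(v_x>K)\le Ce^{-cK^2}.\tag{9}
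$$

By supermodularity, the box measures with $t=0$ increase with $\Lambda$. By (9) they converge. The limit $\langle\cdot\rangle_r$ is the vacuum. It does not depend on the sequence of boxes, so it has all lattice symmetries, and it obeys FKG.

Keeping only the walks through $y$ gives $G_v(x,w)\ge M_0^2G_v(x,y)G_v(y,w)$. By FKG, $M_0^2G(x)$ is then supermultiplicative, as for a walk in a random potential [13]. The limit (4) therefore exists and is finite. Joining the displacements $(t,\vec x)$ and $(t,-\vec x)$ also gives
$$
G(t,\vec x)\le M_0^{-2}e^{-M(r)t}.\tag{10}
$$

Raising $r$ lowers $v$ and raises $G$, so $M(r)$ is nonincreasing. Similarly $\theta_k(r)$ is nonincreasing in $r$. It is bounded by its value for a Gaussian field when $r>0$, so $r_c\le0$.

The remaining difficulty is that a worldline of length $\beta$ has exponentially small weight. Local convergence of the thermal state to the vacuum says nothing about such a weight. We need a comparison that holds in the presence of any worldline, that is, uniformly in $t$. We obtain it at the price of a small increase of $r$. Such a shift is called sprinkling in percolation theory [14], and the use of a free energy to bound a response follows Aizenman and Wehr [15].

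Fix a large integer $k$, and put $K=\ln k$ and $R=k^3$. Let $\mu_1,\mu_2$ be two measures (7) with $\delta=(r_1-r_2)/2>0$. Suppose both domains contain $B_R$, which for a torus means that its sides exceed $2R+1$. Suppose also that the $t_x$ of the two measures agree on $B_R$. A bar denotes conditioning on the event that $v\le K$ throughout $B_R$.

**Lemma 1.** *Let $\rho+2k+4\le R$. Let $g$ depend on $v$ in $B_\rho$, with $0\le\partial_xg\le a$. There is a function $\hat g_\rho$ of $v$ in the layer $B_{\rho+k+2}\setminus B_\rho$ such that*
$$
0\le\partial_y\hat g_\rho\le\frac{a\Gamma}\delta,\qquad \Gamma=32K+\frac\lambda{4M_0^2},\tag{11}
$$
*and*
$$
\bar\mu_1(g)-\bar\mu_2(g)\le\bar\mu_1(\hat g_\rho)-\bar\mu_2(\hat g_\rho)+\frac a\delta\,\eta,\tag{12}
$$
*where*
$$
\eta=CK\min\{(\rho+k)^3,\ R^4\theta_k(r_1)\}+CR^4\kappa^k .
$$

*Proof.* Write $B=B_\rho$ and $B'=B_{\rho+k+2}$. Let $I'(v)=I(v1_{B'})$, and let $J'$ contain only the loops inside $B'$. These two functions are the same for $\mu_1$ and $\mu_2$.

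Given the values $b$ of $v$ in the layer, let $E_b$ be the average over $v\in[0,K]^B$ with the weight (7), using $I'$, $J'$ and $r_2$. Define
$$
\hat g_\rho(b)=-\frac a\delta\ln E_b\,e^{-\delta g/a}.
$$
The derivative $\partial_y\hat g_\rho$ is $a/\delta$ times the difference between two averages of $\partial_y(I'+J')$. One is taken with $E_b$, and the other with $E_b$ multiplied by $e^{-\delta g/a}$. The difference is nonnegative by FKG and is at most $\Gamma$ by (8). This proves (11).

Now fix $v$ outside $B$. Let $o_I$ and $o_J$ be the oscillations (maximum minus minimum) of $I-I'$ and $J-J'$ as $v$ ranges over $[0,K]^B$. A loop that meets $B$ and leaves $B'$ has more than $k$ steps. Hence $o_J\le CR^4\kappa^k$ for either measure.

For $\bar\mu_2$, replacing $I$ by $I'$ lowers the conditional average of $g$, because $I-I'$ is increasing. Apply Jensen's inequality and then replace $J$ by $J'$. This gives
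$$
\bar\mu_2(g\mid v_{B^c})\ge\hat g_\rho-\frac a\delta\,o_J .\tag{13}
$$

For $\bar\mu_1$, write the conditional measure as a measure $\tilde E$ with parameter $r_2$, multiplied by $\exp(-\delta\sum_Bv_x)$. The function $\sum_Bv_x-g/a$ is increasing. By FKG, replacing this last factor by $e^{-\delta g/a}$ raises the average of $g$. Concavity of $s\mapsto-\ln\tilde Ee^{-sg}$ then gives
$$
\bar\mu_1(g\mid v_{B^c})\le\frac{\tilde E\,ge^{-\delta g/a}}{\tilde E\,e^{-\delta g/a}}\le-\frac a\delta\ln\tilde Ee^{-\delta g/a}\le\hat g_\rho+\frac a\delta(o_I+o_J).\tag{14}
$$

It remains to bound $\bar\mu_1(o_I)$. Multiply the Ising couplings of the bonds leaving $B'$ by $s\in[0,1]$. At $s=0$ the free energy is $I'$ plus a term independent of $v$ in $B$. Its $s$ derivative is $\sum\sqrt{v_xv_y}\langle\sigma_x\sigma_y\rangle_s$, summed over those bonds. This already gives $o_I\le CK(\rho+k)^3$.

For the other bound, let $u_x(v)$ be the Ising magnetization at the centre of $x+B_k$, with plus spins and $v=K$ on its outer boundary. For a bond $xy$ leaving $B'$, condition on the spins outside $(x+B_k)\cup(y+B_k)$. The conditional distribution does not depend on $v$ in $B$, and it lies between those with minus and plus boundary spins. Couple these distributions monotonically. They disagree at $x$ with probability equal to the plus magnetization there, which is at most $u_x$ by Griffiths' inequalities. Hence $\langle\sigma_x\sigma_y\rangle_s$ varies by at most $4(u_x+u_y)$ as $v$ varies in $B$, and
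$$
o_I\le4K\sum_{xy\ {\rm leaving}\ B'}(u_x+u_y).
$$

Finally, condition $\bar\mu_1$ on $v$ outside $x+B_k$. The result is the measure defining $\theta_k(r_1)$ times a decreasing function. For the Ising factor this follows from Griffiths' inequalities. It is evident for the additional loops, the $t$ terms and the constraint $v\le K$. The function $u_x$ is increasing, and its average in the plus measure is $\theta_k(r_1)$. So $\bar\mu_1(u_x)\le\theta_k(r_1)$. Averaging (13) and (14) proves (12). ∎

**Lemma 2.** *Let $r_1>r_c$, $r_1>r_2$ and $\varepsilon>0$. For all sufficiently large $k$, independently of the domains and of $t$,*
$$
\mu_1(f(v_0))\le\mu_2(f(v_0))+\varepsilon .\tag{15}
$$

*Proof.* Let $m=\lceil2\Gamma/\delta\rceil=O(\ln k)$. Start from $g_0=f(v_0)$, $\rho_0=0$ and $a_0=\lambda/16$.

Given $g_j$, supported in $B_{\rho_j}$ and with derivatives in $[0,a_j]$, apply Lemma 1 with each of the radii $\rho_j+i(k+2)$, $0\le i<m$. Let $g_{j+1}$ be the mean of the $m$ resulting functions. They depend on disjoint layers, so by (11) we may take
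$$
a_{j+1}=a_j/2,\qquad \rho_{j+1}=\rho_j+m(k+2).
$$
Since $\rho_k=O(k^2\ln k)$, this can be repeated $k$ times inside $B_R$. The oscillation of $g_k$ is at most $2^{-k}a_0K|B_R|$. Adding the inequalities (12), we find
$$
\bar\mu_1(g_0)-\bar\mu_2(g_0)\le Ck^{12}\ln k\,\big(2^{-k}+\kappa^k+\theta_k(r_1)\big).
$$
The right side tends to zero because $r_1>r_c$.

By FKG, $\bar\mu_2(g_0)\le\mu_2(g_0)$. By (9) and the Schwarz inequality, $\mu_1(g_0)\le\bar\mu_1(g_0)+Ck^6e^{-c\ln^2k}$. This proves (15). ∎

**Lemma 3.** *Let $r_1>r_2$, and let $\mu_1$ be a torus measure (7) with $t=0$. If $h$ is a bounded increasing function of finitely many $v_x$, with bounded derivatives, then*
$$
\limsup_{\beta,L\to\infty}\mu_1(h)\le\langle h\rangle_{r_2}.
$$

*Proof.* Apply Lemma 1 once, with $\rho=k^2$ and with $\mu_2$ a box measure with $t=0$. Take for $g$ the sum of all translates of $h$ supported in $B_\rho$, so that $a=O(1)$. By (11), the oscillation of $\hat g_\rho$ is $O(k^7\ln^2k)$. Also $\eta=O(k^6\ln k)$.

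There are of order $k^8$ translates. By (9), removing the conditioning changes the average of each by $o(1)$. Let the box fill $\mathbb Z^4$, use translation invariance of both measures, and divide by the number of translates. The claim follows as $k\to\infty$. ∎

We now prove the upper bound of Theorem 2. Lift walks to $\mathbb Z^4$, with $v$ extended periodically, and define
$$
W=\sum_\omega(1+|\omega|)\,\mu(z(\omega)),\tag{16}
$$
where the sum is over walks from the origin that reach the time $\beta-1$. A winding loop has at least $\beta$ steps. Hence (6), translation invariance and time reflection give $n\le W$.

Choose $r_1>r$ and put $M_1=M(r_1)$. Choose $A\ge1$ such that
$$
\sum_{j>A\ell}(1+j)\kappa^j\le e^{-M_1\ell}\quad\text{for all }\ell\ge1 .
$$
Fix $\varepsilon>0$, take $R$ from Lemma 2 with $r_2=r$, and fix a large $\ell$. Let $L>A\ell+2R+2$.

Place $p=\lfloor\beta/(\ell+R+1)\rfloor$ slabs of time width $\ell$, with lower faces at the times $j(\ell+R+1)$, $0\le j<p$. On the time circle they are more than $R$ apart.

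Every walk in (16) crosses these slabs in order. Let $\gamma_j$ be the piece that ends at the first visit to the upper face of slab $j$ and starts at the last earlier visit to its lower face. The walk consists of the $\gamma_j$ and $p+1$ remaining pieces. The factor $1+|\omega|$ is at most the product of the corresponding factors for all pieces.

On the remaining pieces we use $q\le q(0)$. Each then sums to at most $\sum_j(1+j)\kappa^j=C$. On crossings with more than $A\ell$ steps we use the same bound, and each sums to at most $e^{-M_1\ell}$.

For the other crossings, which we call short, let $t_x$ count their departures from the site $x$. Let $\mu^{st}$ be the thermal measure (7) with $st$ in place of $t$. Then
$$
\ln\mu\Big(\prod_{\rm short}z(\gamma_j)\Big)=\sum_{\rm short}|\gamma_j|\ln q(0)-\int_0^1ds\sum_xt_x\,\mu^{st}(f(v_x)).\tag{17}
$$
The same identity holds for each $\gamma_j$ alone, in a large box with parameter $r_1$.

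Within distance $R$ of a site of $\gamma_j$ there is no other crossing and no periodic image of $\gamma_j$. So Lemma 2, centred at that site, compares the two integrands. Letting the box fill $\mathbb Z^4$, we obtain
$$
\mu\Big(\prod_{\rm short}z(\gamma_j)\Big)\le\prod_{\rm short}e^{\varepsilon A\ell}\,\langle z(\gamma_j)\rangle_{r_1}.\tag{18}
$$

A crossing ends with an upward step. By (10), the vacuum weights of the short crossings from a given point therefore sum to at most
$$
\sum_{|\vec x|_\infty\le A\ell}G(\ell-1,\vec x)\le C\ell^3e^{-M_1\ell}.
$$
Altogether,
$$
W\le C\big[C\ell^4e^{-(M_1-\varepsilon A)\ell}\big]^p,
$$
with $C$ independent of $\ell$, $\varepsilon$ and $R$. Take $\beta,L\to\infty$, then $\ell\to\infty$, then $\varepsilon\to0$, and finally $r_1\downarrow r$. This gives
$$
\liminf_{\beta,L\to\infty}(-T\ln W)\ge M(r+0),\tag{19}
$$
which proves the upper bound in (5).

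For the lower bound, choose $r_2<r$ and put $M_2=M(r_2)$. Let $h_j$ be the sum of $z(\omega)$ over the walks of exactly $j$ steps from the origin to $(\ell,\vec0)$. At parameter $r_2$,
$$
G(\ell,\vec0)\le q(0)\sum_j\langle h_j\rangle_{r_2},\qquad h_j\le\kappa^j .
$$
By (4), there is therefore a constant $A\ge1$ such that, for every large $\ell$, some $j\le A\ell$ satisfies
$$
\langle h_j\rangle_{r_2}\ge e^{-(M_2+\varepsilon)\ell}.
$$
Lemma 3, applied to $-h_j$, gives $\mu'(h_j)\ge\frac12e^{-(M_2+\varepsilon)\ell}$ on all large tori.

Write $\beta=p\ell+m$ with $0\le m<\ell$. Join $p$ such walks and then $m$ straight steps. This produces distinct loops of winding number one and length at most $A\beta$. All their factors decrease with $v$, and $\mu'(q)\ge c$ by (9). Hence FKG gives
$$
\frac{\mu'(N)}{L^3}\ge\frac{c^m}{2A}\Big[\tfrac12e^{-(M_2+\varepsilon)\ell}\Big]^p .\tag{20}
$$
Use (6) and take $\beta,L\to\infty$. Then let $\ell\to\infty$, $\varepsilon\to0$ and $r_2\uparrow r$. This proves the lower bound in (5).

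For two components the determinant is squared, which changes only constants in the lemmas. A chemical potential $\mu_Q$ multiplies a loop by $e^{\beta\mu_Q\nu}$. The first derivative of the loop sum at $\mu_Q=0$ vanishes by loop reversal, so
$$
\langle Q^2\rangle=\sum_{\rm loops}\nu^2\,\frac{\mu(z(\omega))}{|\omega|}.
$$
Since $\beta|\nu|\le|\omega|$, this is at most $2WL^3$. It is at least the contribution of the loops used in (20), whose derivation applies equally to $\mu$. This completes the proof of Theorem 2. ∎

The regime $m_\chi\ll T$ assumed in [2] is covered as well. By FKG, both $W$ and $\mu'(N)$ increase with $r$. Hence, if $r\downarrow r_c$ jointly with $T\to0$ and $L\to\infty$, at any relative rates, all limit points of $-T\ln n$ lie between $M(r_c+0)$ and $M(r_c-0)$.

The representation also shows where a power of temperature comes from. Before subtractions, the operator studied in [2] is a linear combination of products $\varphi_x\varphi_y$ with $|x-y|\le1$. Separating the walks by winding number gives
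$$
\langle\varphi_x\varphi_y\rangle=\mu\big(G_v^{(0)}(x,y)\big)+\mathcal R,\qquad0\le\mathcal R\le2q(0)W .
$$
Here $G^{(0)}_v$ is the zero-temperature propagator in the periodically extended background $\chi$. It has no explicit temperature dependence, and it depends only exponentially weakly on distant values of $\chi^2$.

By (19), $\mathcal R$ is Boltzmann suppressed with the physical mass. Any power of $T$ therefore belongs to the average of this fixed function of the light field. This is the finite-coupling form of the explanation given by Braaten and Jia [5]. It leaves the coefficient computed in [2] untouched, but that term does not appear in the density of real particles, as measured by (2) or by the charge fluctuation.

Several questions remain open. Our results hold at fixed lattice spacing, and Theorem 2 requires $\lambda_\varphi=0$. It determines the exponent but not the prefactor. We have not proved that $M$ is continuous at $r_c$, so at that point the upper bound is unconditional while its sharpness is not. Nor have we proved that $r_c$ coincides with the onset of $\langle\chi\rangle\ne0$; for results of that kind in nearest-neighbour models see [16]. Finally, we have treated equilibrium only. The enhanced relic abundance proposed in [2] rests on a power law for the equilibrium density, which (3) and (5) exclude. A derivation of the freeze-out dynamics with the same degree of control is still lacking.
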